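\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\D}{\slashed{D}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CH}{\mathbb{CH}}
\newcommand{\hol}{\mathfrak h}
\newcommand{\zb}{{\bar z}}
\newcommand{\n}{\nabla}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title[Dirac-Harmonic Maps without Spinor Bounds]{Compactness and Energy Identities for Dirac-Harmonic Maps without Spinor Bounds}
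\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Dirac-harmonic maps from a Riemann surface with bounded action and no bound on the spinors. For locally symmetric targets, including spheres, we prove the energy identity and the absence of necks when the Morse index is bounded. Without the index bound the energy identity is false, and the critical values of the action can be dense in a half-line.
\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a closed spin Riemann surface and $N$ a closed Riemannian manifold. A Dirac-harmonic map consists of a map $\phi:M\to N$ and a spinor $\psi$ with values in $\phi^{-1}TN$ which together are critical for the action
$$L(\phi,\psi)=\int_M\big(|d\phi|^2+\la\psi,\D\psi\ra\big).$$
Chen, Jost, Li and Wang \cite{CJLW1,CJLW2} introduced these maps in the hope of obtaining invariants of $N$, and they identified compactness as the first problem to be solved. For $N=\Sp^n$ they proved in \cite{CJLW2} that a sequence of solutions with $\int_M(|d\phi_k|^2+|\psi_k|^4)$ bounded loses energy only through finitely many bubbles.

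The variational problem does not provide such a bound. A solution satisfies $\D\psi=0$, so its action is just $E(\phi)=\int_M|d\phi|^2$, and the size of $\psi$ does not appear in it. What a variational construction can be expected to control is the action and the Morse index. This paper asks whether these two quantities give compactness, and whether the action alone does. For locally symmetric targets the answers are yes and no.

Our first result is an $\ve$-regularity theorem in which nothing is assumed about the spinor. If the action and the index are bounded, small energy of $\phi$ controls all derivatives of $\phi$ and of a holomorphic one-form $\omega$, quadratic in $\psi$, through which the spinor acts on the map (Theorem \ref{thm:eps}). This holds under a nondegeneracy condition on the curvature of $N$. For every closed locally symmetric $N$ we then obtain a bubble tree without necks, and the identities
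$$\lim_{k\to\infty}E(\phi_k)=E(\phi)+\sum_lE(\sigma^l),\qquad
\lim_{k\to\infty}\int_M|\omega_k|^2=\int_M|\omega|^2+\sum_l\int_{\Sp^2}|\omega^l|^2$$
(Theorem \ref{thm:EI}). Here the $L^2$-bound for $\omega_k$ is part of the conclusion.

Our second result is that the index bound cannot be dropped. Let $N=\CP^n$, or let $N$ be any closed complex hyperbolic manifold, with complex dimension $n\ge3$. On a dense set of spin surfaces of each positive genus we construct Dirac-harmonic maps with bounded gradient which converge uniformly and lose a prescribed amount of energy (Theorem \ref{thm:CP}). No bubble forms, and on each of these surfaces the critical values of $L$ are dense in a half-line. A Morse theory which requires finitely many critical levels below a given action is therefore impossible in general. The same loss of energy occurs for $N=\Sp^n$, $n\ge5$, along a convergent sequence of flat tori (Theorem \ref{thm:sphere}).

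The energy identity of \cite{CJLW2} was extended to general targets by Zhao \cite{Zhao}, to degenerating surfaces by Zhu \cite{Zhu}, and to approximate solutions on surfaces with boundary by Jost--Liu--Zhu \cite{JLZ}. Necks were excluded by Liu \cite{Liu}. All these results assume the $L^4$-bound for the spinors. Solutions on closed surfaces whose map is not harmonic were asked for by Ammann \cite{Am} and found recently by B\'ek\'esi \cite{Be} and Jost--Zhu \cite{JZ1,JZ2}. The sequences in \cite{JZ1,JZ2} have unbounded action. As in those two papers, the spinor plays the role of a Lagrange multiplier in our examples. The use of the index as a compactness hypothesis follows Bahri--Lions \cite{BL} and Sharp \cite{Sh}, and the oscillating variations in Section 2 resemble those used for abnormal sub-Riemannian geodesics \cite{AS}. For the conservation law of Section 3 see H\'elein \cite{He} and, for spheres, \cite{CJLW2}. For bubble trees and necks see \cite{DT,Pa,QT}.

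\section{Regularity theorems under an index bound}

We first write the equations in complex form. The spin structure is a square root $S$ of the canonical bundle $K$. Curvature is defined by $R(u,v)=[\n_u,\n_v]-\n_{[u,v]}$, and $(\cdot,\cdot)$ denotes the complex bilinear extension of a real inner product $\la\cdot,\cdot\ra$. By conformal invariance we may compute with the flat metric of a holomorphic coordinate $z=x+iy$. Then
$$\psi=(\psi^+,\psi^-),\qquad \D\psi=(2\n_\zb\psi^-,-2\n_z\psi^+).$$
The fields $a=\overline{\psi^+}$ and $b=\psi^-$ are sections of $S\otimes\phi^{-1}TN$, and
\begin{equation}\label{action}
L=E(\phi)+4\re\int_M(a,\n_\zb b)\,dx\,dy .
\end{equation}
The Euler--Lagrange equations are
\begin{equation}\label{EL}
\n_\zb a=\n_\zb b=0,\qquad \tau(\phi)=2\re\big(R(a,b)\phi_\zb\big),
\end{equation}
where $\tau$ is the tension field. All solutions in this paper are smooth. Composition with a totally geodesic isometric immersion preserves (\ref{EL}).

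Let $\hol\subset\mathfrak{so}(TN)$ be the bundle of holonomy algebras. It is parallel, and $R$ and $\n R$ take their values in it. Give $\mathfrak{so}(TN)$ the inner product $-\frac12\operatorname{tr}(AB)$ and define $u\wedge v$ by $\la u\wedge v,A\ra=\la u,Av\ra$. The curvature operator $R(u\wedge v)=R(u,v)$ is symmetric, so it vanishes on $\hol^\perp$. We set
$$\omega=(a\wedge b)_\hol ,$$
the orthogonal projection to $\hol\otimes\C$. Then $\omega\,dz$ is a one-form with values in $\phi^{-1}\hol\otimes\C$, which we also denote by $\omega$, and
\begin{equation}\label{reduced}
\n_\zb\omega=0,\qquad \tau(\phi)=2\re\big(R(\omega)\phi_\zb\big).
\end{equation}
Any pair $(\phi,\omega)$ satisfying (\ref{reduced}) will be called a \emph{reduced Dirac-harmonic map}. We have $|\omega|\le C|\psi|^2$, but there is no converse: the substitution $(a,b)\mapsto(ta,b/t)$ preserves $L$ and $\omega$ and makes $\psi$ arbitrarily large. So it is $\omega$, and not $\psi$, that one can hope to estimate.

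Embed $N$ isometrically in a Euclidean space and regard $Y=(\phi_z,\omega)$ as a vector-valued function. Both components transform as coefficients of one-forms. By (\ref{reduced}),
\begin{equation}\label{Y}
Y_\zb=B(\phi)(d\phi,Y),
\end{equation}
where $B$ is a smooth family of real bilinear maps. Thus a local bound for $Y$ gives interior bounds for all its derivatives.

A variation of a solution is a triple $(w,\xi,\xi')$, with $w$ a vector field along $\phi$ and $\xi,\xi'$ sections of $S\otimes\phi^{-1}TN$. It is tangent to the path
$$\phi_s=\exp_\phi(sw),\qquad a_s=P_s(a+s\xi),\qquad b_s=P_s(b+s\xi'),$$
where $P_s$ is parallel transport. Let $\mathcal H(w,\xi,\xi')$ be half the second derivative of $L$ along this path at $s=0$. Put $A_w=R(w,\phi_\zb)$. The linearized Dirac equation reads
\begin{equation}\label{lin}
\n_\zb\xi=-A_wa,\qquad \n_\zb\xi'=-A_wb .
\end{equation}

\begin{defi}
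The \emph{Morse index} $\ind(\phi,\psi)$ is the maximal dimension of a real vector space of solutions of (\ref{lin}) on which $\mathcal H$ is negative definite.
\end{defi}

Some restriction of this kind is needed because $\D$ is unbounded below. Along a family with $\D\psi_s=0$ we have $L=E(\phi_s)$. Hence this is the index of the energy under the Dirac equation as a constraint.

\begin{defi}
The curvature of $N$ is \emph{nondegenerate} if there is $c>0$ such that $|R(u,v)|\ge c\,|(u\wedge v)_\hol|$ for all $p\in N$ and $u,v\in T_pN\otimes\C$.
\end{defi}

Every locally symmetric space has this property. Indeed, by the Ambrose--Singer theorem $\hol$ is the image of the symmetric operator $R$, so $R$ is invertible on $\hol$. The property also holds if the complex sectional curvature never vanishes, for instance for all metrics $C^2$-close to one of constant nonzero curvature.

We shall work with the hypothesis
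\begin{equation}\label{hyp}
L(\phi,\psi)\le\Lambda,\qquad \min\Big\{\ind(\phi,\psi),\ \int_M|\omega|^2\Big\}\le I,
\end{equation}
where $I$ is an integer. The second alternative covers the classical case of spinors bounded in $L^4$. We write $D_r=\{|z|<r\}$.

\begin{thm}[$\ve$-regularity]\label{thm:eps}
Let $N$ have nondegenerate curvature. There are $\ve_0,C_0>0$, depending only on $N,\Lambda,I$ and the genus of $M$, with the following property. If a Dirac-harmonic map satisfies (\ref{hyp}), and $\int_{D_r}|d\phi|^2\le\ve_0$ on a holomorphic coordinate disk $D_r$, then
$$|Y(0)|\le C_0/r .$$
\end{thm}

\begin{thm}\label{thm:conv}
Let $N$ have nondegenerate curvature, and let $h_k\to h$ be a smoothly convergent sequence of metrics on $M$. Let $(\phi_k,\psi_k)$ be Dirac-harmonic with respect to $h_k$ and satisfy (\ref{hyp}). Then a subsequence of $(\phi_k,\omega_k)$ converges to a reduced Dirac-harmonic map, smoothly on compact subsets of the complement of at most $\Lambda/\ve_0$ points.
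\end{thm}

The proofs rest on two lemmas. The first shows that, for suitable variations, the Hessian depends on the spinor only through $\omega$. Write $W=\phi^{-1}\hol\otimes\C$, a holomorphic vector bundle with the operator $\n_\zb$.

\begin{lem}\label{lem:hess}
Let $X$ be a section of $W$ over $M$ with $\n_\zb X=A_w$. Then $(w,-Xa,-Xb)$ solves (\ref{lin}), and
\begin{align*}
\mathcal H(w,-Xa,-Xb)={}&\int_M\Big(|\n w|^2-\operatorname{tr}\la R(w,d\phi)d\phi,w\ra\Big)
+2\re\int_M\big(w,R(\omega)\n_\zb w\big)\\
&+2\re\int_M\big(\omega,(\n_wR)(w,\phi_\zb)-[A_w,X]\big).
\end{align*}
\end{lem}

\begin{proof}
The first assertion holds because $a$ and $b$ are holomorphic. We have
$$P_s^{-1}\n_\zb P_s=\n_\zb+sA_w+\tfrac{s^2}2A'+O(s^3),\qquad A'=R(w,\n_\zb w)+(\n_wR)(w,\phi_\zb).$$
By (\ref{lin}), the coefficient of $s^2$ in $(a_s,\n_\zb b_s)$ is
$$\tfrac12(a,A'b)+(a,A_w\xi')+(\xi,A_wb+\n_\zb\xi')=\tfrac12(a,A'b)-(a,A_wXb).$$
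Now $A_wX=\frac12[A_w,X]+\frac12\n_\zb(X^2)$. The function $(a,\n_\zb(X^2)b)=\partial_\zb(a,X^2b)$ integrates to zero, since $(a,X^2b)\,dz$ is a global one-form. Finally, $(a,Ab)=(\omega,A)$ for $A\in W$, and $(\omega,R(w,\n_\zb w))=(w,R(\omega)\n_\zb w)$. Adding the second variation of $E$ gives the formula.
\end{proof}

The equation for $X$ is global, and the inverse of $\bar\partial$ on $W$ admits no bound in terms of the energy. The second lemma gives a bound after discarding a controlled number of directions. It holds for arbitrary maps, however their energy is distributed.

\begin{lem}\label{lem:solve}
There are $n_0,C,\delta>0$, depending only on $N,\Lambda$ and the genus $g$ of $M$, such that the following holds. Let $\phi$ be smooth with $E(\phi)\le\Lambda$, and suppose that $|d\phi|\le\delta$ on a closed coordinate disk $\overline{D_4}\subset M$. Then there are a subspace $\mathcal S\subset C_c^\infty(D_1,W)$ of complex codimension at most $n_0$ and a linear map $\mathcal S\to C^\infty(M,W)$, $A\mapsto X$, with
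$$\bar\partial X=A\,d\bar z\ \text{ on }M,\qquad \sup_{D_1}|X|\le C\sup|A| .$$
\end{lem}

\begin{proof}
The curvature of $W$ is bounded by $C|d\phi|^2$. Since curvature decreases in holomorphic subbundles, every line subbundle of $K\otimes W^*$ has degree at most $2g-2+C\Lambda$. This bounds the vanishing order of a nonzero holomorphic section at a point, so
$$\dim H^0(K\otimes W^*)\le(2g+C\Lambda)\operatorname{rank}W .$$
By Serre duality, $\bar\partial X=A\,d\bar z$ is solvable for $A$ in a subspace of at most this codimension. Fix a linear solution operator on that subspace.

In an orthonormal frame of $\hol$ near $\phi(0)$ we have $\n_\zb=\partial_\zb+\theta$ on $D_4$, with $|\theta|\le C\delta$. Let $T$ be the Cauchy transform on $D_4$. For small $\delta$, the Neumann series solves $P=1-T(\theta P)$ with $|P-1|\le\frac12$. Then $\widetilde X=P^{-1}X$ satisfies
\begin{equation}\label{split}
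\widetilde X=T(P^{-1}A)+G,\qquad G\ \text{holomorphic on }D_4,\qquad |T(P^{-1}A)|\le C\sup|A| .
\end{equation}

We claim that there is $C'=C'(N,\Lambda)$ with
\begin{equation}\label{outer}
\sup_{|z|=3}|\widetilde X|\le C'\sup_{|z|=2}|\widetilde X| .
\end{equation}
Take any $m>\sup_{|z|=2}|X|$ and put $f=\log^+(|X|/m)$ on $M\setminus D_2$. The section $X$ is holomorphic there, so $\Delta f\ge-C|d\phi|^2$ in the sense of distributions. Also $f$ vanishes near $\partial D_2$. Let $v\ge0$ be the radial solution of $-\Delta v=1$ on $D_4\setminus D_2$ with $v(2)=0$ and $v'(4)=0$. Extend it by a constant to a $C^{1,1}$ function on $M\setminus D_2$. Then
$$\int_{D_4\setminus D_2}f=-\int_{M\setminus D_2}v\,\Delta f\le C\Lambda .$$
The function $\log^+(|\widetilde X|/m)\le f+\log2$ is subharmonic on $\{2<|z|<4\}$. The mean value inequality now gives (\ref{outer}).

Choose an integer $j$ with $C'(2/3)^j\le\frac12$. Define $\mathcal S$ by the further condition that $G$ vanish to order $j$ at $0$. This adds at most $j\operatorname{rank}W$ to the codimension. By (\ref{split}), (\ref{outer}) and the Schwarz lemma,
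$$\sup_{|z|=3}|G|\le C'\sup_{|z|=2}|G|+C\sup|A|\le\tfrac12\sup_{|z|=3}|G|+C\sup|A| .$$
Hence $|G|\le C\sup|A|$ on $D_3$, and the lemma follows from (\ref{split}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eps}]
Otherwise there are solutions satisfying (\ref{hyp}), and coordinate disks $D_1$, with $\int_{D_1}|d\phi_k|^2\to0$ and $|Y_k(0)|\to\infty$. Let $z_k$ maximize $(\frac12-|z|)|Y_k(z)|$, and pass to the coordinate $|Y_k(z_k)|(z-z_k)$. In it, $|Y_k(0)|=1$ and $|Y_k|\le2$ on disks which exhaust $\C$. By (\ref{Y}), a subsequence converges in $C^\infty_{\rm loc}(\C)$. The limit of $\phi_k$ is a point $p$. The limit of $\omega_k$ is bounded and holomorphic, so it is a constant $\omega_0$ with $|\omega_0|=1$. Thus $\int_M|\omega_k|^2\to\infty$, and (\ref{hyp}) gives $\ind(\phi_k,\psi_k)\le I$ for large $k$.

By nondegeneracy $R(\omega_0)\ne0$. Write $R(\omega_0)=\Theta_1-i\Theta_2$ with real skew endomorphisms $\Theta_1,\Theta_2$ of $T_pN$. After rotating the coordinate we may assume $\Theta_1\ne0$. For $w\in C_c^\infty(\C,T_pN)$ set
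$$\mathcal H_\infty(w)=\int_\C\big(|\n w|^2+\la w,\Theta_1w_x+\Theta_2w_y\ra\big).$$
Choose orthonormal $e_1,e_2$ with $\Theta_1e_1=2\nu e_2$ and $\Theta_1e_2=-2\nu e_1$, where $\nu>0$. For a real function $f$ and $w=f\cdot(e_1\cos\nu x+e_2\sin\nu x)$ we find
$$\mathcal H_\infty(w)=\int_\C\big(|\n f|^2-\nu^2f^2\big).$$
Hence, for $\rho$ large, $\mathcal H_\infty$ is negative definite on a space $\mathcal W\subset C_c^\infty(D_\rho,T_pN)$ of dimension $I+2n_0+1$.

Using a frame of $TN$ near $p$, we regard each $w\in\mathcal W$ as a vector field along $\phi_k$. Fix a norm on $\mathcal W$. Since $d\phi_k\to0$ on $\overline{D_{4\rho}}$, we have $\sup|A_w|=o(1)\|w\|$, and Lemma \ref{lem:solve} applies in the coordinate $z/\rho$. On a subspace $\mathcal W_k\subset\mathcal W$ of dimension at least $I+1$, it gives global solutions $X_w$ of $\n_\zb X_w=A_w$ which are linear in $w$ and satisfy $\sup_{D_\rho}|X_w|=o(1)\|w\|$. All integrands in Lemma \ref{lem:hess} are supported in $D_\rho$, where $\omega_k\to\omega_0$. Therefore
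$$\mathcal H(w,-X_wa_k,-X_wb_k)=\mathcal H_\infty(w)+o(1)\|w\|^2\qquad\text{for }w\in\mathcal W_k .$$
So $\ind(\phi_k,\psi_k)\ge I+1$ for large $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Fix $r_0>0$ so small that the $h_k$-balls of radius $r_0$ lie in uniformly controlled isothermal charts. For given $k$, let $r(x)$ be the largest $r\le r_0$ with $\int_{B_r(x)}|d\phi_k|^2\le\ve_0$. This is a positive continuous function, and Theorem \ref{thm:eps} gives $|Y_k|(x)\le C/r(x)$.

Choose points $x_k^1,x_k^2,\dots$ successively. At each step we minimize $r(x)$ among the points with $r(x)<r_0$ whose ball $B_{r(x)}(x)$ is disjoint from the balls already chosen. Put $r_k^l=r(x_k^l)$. Each ball has energy $\ve_0$, so the process stops after at most $\Lambda/\ve_0$ steps. If $r(x)<r_0$, let $l$ be the first index whose ball meets $B_{r(x)}(x)$. Then $r_k^l\le r(x)$ and $d(x,x_k^l)\le2r(x)$. Hence
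\begin{equation}\label{ptw}
|Y_k|(x)\le C\Big(1+\sum_l\frac1{r_k^l+d(x,x_k^l)}\Big)\qquad\text{for all }x\in M .
\end{equation}
Pass to a subsequence along which the number of points is constant and the points converge. The theorem follows from (\ref{ptw}) and (\ref{Y}).
\end{proof}

\section{Energy identities}

In this section $N$ is a closed locally symmetric space, with universal cover $\widetilde N$. For $p\in\widetilde N$, $v\in T_p\widetilde N$ and $A\in\hol_p$, there is a Killing field $V$ on $\widetilde N$ with $V(p)=v$ and $\n V(p)=A$. We begin with the conservation law associated with these fields.

\begin{pro}\label{pro:flux}
Let $(\phi,\omega)$ solve (\ref{reduced}) on a disk, and lift $\phi$ to $\widetilde N$. For every Killing field $V$, the one-form
$$J_V=\la d\phi,V\ra+\la\Omega,\n V\ra,\qquad \Omega=\re(\omega\,dz),$$
is divergence free. In particular its flux through every circle in the disk is zero.
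\end{pro}

\begin{proof}
Write $\Omega_j$ and $\phi_j$, $j=1,2$, for the components of $\Omega$ and $d\phi$. The equations (\ref{reduced}) give $\sum_j\n_j\Omega_j=0$ and $\tau(\phi)=\sum_jR(\Omega_j)\phi_j$. Since $\n V$ is skew and $\n_u\n V=R(u,V)$,
$$\operatorname{div}J_V=\sum_j\big(\la R(\Omega_j)\phi_j,V\ra+\la\phi_j,R(\Omega_j)V\ra\big)=0 .\qedhere$$
\end{proof}

\begin{thm}[Energy identities]\label{thm:EI}
Let $N$ be a closed locally symmetric space, and let $h_k\to h$ smoothly on $M$. Let $(\phi_k,\psi_k)$ be Dirac-harmonic maps with respect to $h_k$ with bounded action and bounded Morse index or, more generally, satisfying (\ref{hyp}). Then a subsequence of $(\phi_k,\omega_k)$ converges, smoothly outside a finite set, to a reduced Dirac-harmonic map $(\phi,\omega)$ which is smooth on all of $M$. Moreover, there are finitely many smooth reduced Dirac-harmonic maps $(\sigma^l,\omega^l)$ on $\Sp^2$, obtained by rescaling, such that
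\begin{align}
\lim_{k\to\infty}L(\phi_k,\psi_k)&=E(\phi)+\sum_lE(\sigma^l),\label{EI1}\\
\lim_{k\to\infty}\int_M|\omega_k|^2&=\int_M|\omega|^2+\sum_l\int_{\Sp^2}|\omega^l|^2 .\label{EI2}
\end{align}
The necks shrink to points, so that $\phi(M)\cup\bigcup_l\sigma^l(\Sp^2)$ is connected and is the Hausdorff limit of $\phi_k(M)$.
\end{thm}

We first prove a decay estimate on annuli. Besides Proposition \ref{pro:flux}, it uses the holomorphic quadratic differential $Q=(\omega,\omega)\,dz^2$. On a punctured disk we use the cylindrical coordinate $t+iy=-\log z$. We express $Y$ and $Q$ in this coordinate and put $m(t)=\sup_y|Y(t,y)|$.

\begin{lem}\label{lem:neck}
For every $C_1$ there are $\ve_1,\ell,C_2>0$ with the following property. Let $(\phi,\omega)$ solve (\ref{reduced}) on a disk, and let $Z=[t-\ell,t+\ell]\times\Sp^1$ be an annulus in this disk. If $|Y|\le C_1$ on $Z$ and $\int_Z|d\phi|^2\le\ve_1$, then
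$$m(t)\le\tfrac12\sup_Z|Y|+C_2\sup_Z|Q|^{1/2}.$$
\end{lem}

\begin{proof}
Suppose that there are counterexamples with $\ve_1=1/k$ and $\ell=C_2=k$. Translate $t$ to $0$ and put $\mu_k=\sup_Z|Y_k|>0$. Then $m_k(0)>\mu_k/2$ and $|Q_k|\le\mu_k^2/k^2$ on $Z$.

By (\ref{Y}) and the energy bound, after passing to a subsequence, $\phi_k$ converges in $C^1_{\rm loc}(\R\times\Sp^1)$ to a point $p$. The functions $Y_k/\mu_k$ are bounded by $1$, and by (\ref{Y}) their $\bar\partial$-derivatives tend to zero locally uniformly. Hence a subsequence converges locally uniformly to a bounded holomorphic function on the cylinder. This limit is a constant $(v,\omega_0)\ne0$, with $v\in T_pN\otimes\C$ and $\omega_0\in\hol_p\otimes\C$.

Since $\oint\partial_y\phi_k\,dy=0$, we have $\im v=0$. Choose the lifts of $\phi_k$ so that they converge to a point over $p$, again called $p$. Divide the flux identity of Proposition \ref{pro:flux} on the circle $t=0$ by $\mu_k$ and let $k\to\infty$. This gives
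$$\la2\re v,V(p)\ra+\la\re\omega_0,\n V(p)\ra=0$$
for every Killing field $V$. Thus $\re v=0$ and $\re\omega_0=0$. Finally, the bound for $Q_k$ gives $(\omega_0,\omega_0)=0$, so $|\im\omega_0|=|\re\omega_0|=0$. This contradicts $(v,\omega_0)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EI}]
We start from (\ref{ptw}). It shows that $\int_M|Q_k|^{1/2}\le C\int_M|\omega_k|$ is bounded. Since $|Q_k|^{1/2}$ is subharmonic in holomorphic charts, $Q_k$ is uniformly bounded on $M$. In cylindrical coordinates about any point we therefore have
\begin{equation}\label{Qb}
|Q_k|\le Ce^{-2t}.
\end{equation}

Pass to a subsequence along which the points $x_k^l$ converge and all quotients of the numbers $1$, $r_k^l$, $d(x_k^l,x_k^{l'})$ converge in $[0,\infty]$. Consider the rescalings centered at $x_k^l$ with radius $r_k^l$ or $d(x_k^l,x_k^{l'})$, whenever this radius tends to zero. Identify two of them if they differ by a convergent sequence of nondegenerate coordinate changes. Ordered by inclusion, they form a finite tree with root $M$. By (\ref{ptw}), in each rescaling a subsequence converges smoothly on $\C$ minus a finite set.

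Two consecutive vertices of the tree are joined by an annulus about one of the points $x_k^l$. Remove a fixed length from both of its ends. At a point $z$ of the remaining annulus, every $x_k^{l'}$ is at distance at least $c|z|$. So (\ref{ptw}) gives $|Y_k|\le C_1$ there in cylindrical coordinates. Take $\ve_1$ and $\ell$ from Lemma \ref{lem:neck}. Cut each annulus along at most $\Lambda/\ve_1$ circles into pieces of energy at most $\ve_1$, and add the rescalings at these circles to the tree. Along a subsequence, each piece either has bounded length, and is absorbed in a vertex, or has length tending to infinity.

Let $[T_1,T_2]\times\Sp^1$ be a piece of the second kind. We may assume $T_1\ge0$. By Lemma \ref{lem:neck} and (\ref{Qb}),
$$m(t)\le\tfrac12\sup_{|t'-t|\le\ell}m(t')+Ce^{-t}\qquad\text{for }T_1+\ell\le t\le T_2-\ell .$$
Choose $\gamma\in(0,1)$ with $e^{\gamma\ell}\le\frac32$. Put $p(t)=e^{-\gamma(t-T_1)}+e^{-\gamma(T_2-t)}$ and $A=\max m/p$. Within distance $\ell$ of the ends we have $m/p\le\frac32C_1$. At all other points $m/p\le\frac34A+C$. Thus $A$ is bounded independently of $k$, that is,
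\begin{equation}\label{decay}
m(t)\le C\big(e^{-\gamma(t-T_1)}+e^{-\gamma(T_2-t)}\big).
\end{equation}

Near each puncture of $M$ or of a rescaled sphere, including the point $\infty$, the limit therefore satisfies $|Y|\le C|z|^{\gamma-1}$ in a local coordinate. So the map extends continuously, $Y\in L^q$ for some $q>2$, and (\ref{Y}) holds across the puncture. Elliptic bootstrapping shows that the limit is smooth. We denote the limits on the spheres by $(\sigma^l,\omega^l)$; some of them may be constant.

By (\ref{decay}), on $[T_1+R,T_2-R]\times\Sp^1$ both $\int(|d\phi_k|^2+|\omega_k|^2)$ and the diameter of the image are at most $Ce^{-\gamma R}$. On the complement of these cylinders the convergence is smooth, in the respective rescalings. Letting first $k\to\infty$ and then $R\to\infty$ proves (\ref{EI1}), (\ref{EI2}) and the assertion about the necks.
\end{proof}

\section{Failure of the energy identities}

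We now show that a bound on the action alone is not sufficient.

\begin{thm}\label{thm:sphere}
Let $n\ge5$ and $\delta>0$. On a spin torus there are flat metrics $h_k\to h$ and Dirac-harmonic maps $(\phi_k,\psi_k)$ into $\Sp^n$, with respect to $h_k$, such that $|d\phi_k|$ is uniformly bounded, $\phi_k$ converges uniformly to a harmonic map $\phi$, and
$$\lim_{k\to\infty}L(\phi_k,\psi_k)=E(\phi)+\delta .$$
\end{thm}

For complex space forms the domain can be kept fixed.

\begin{thm}\label{thm:CP}
Let $N$ be $\CP^n$ or a closed complex hyperbolic manifold, of complex dimension $n\ge3$. Let $M$ be a closed oriented surface of positive genus with any spin structure. For each conformal structure in a dense subset of Teichm\"uller space, there is a smooth map $\phi:M\to N$ with the following property. For every $\delta>0$ there are Dirac-harmonic maps $(\phi_k,\psi_k)$ such that $|d\phi_k|$ is uniformly bounded, $\phi_k\to\phi$ uniformly, and
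$$\lim_{k\to\infty}L(\phi_k,\psi_k)=E(\phi)+\delta .$$
In particular, the critical values of $L$ are dense in $[E(\phi),\infty)$.
\end{thm}

The gradient bound excludes bubbles. By Theorem \ref{thm:EI}, the Morse index and $\int_M|\omega_k|^2$ tend to infinity in all these examples. For large $k$ the maps $\phi_k$ are not harmonic, since harmonic maps with bounded gradient subconverge in $C^1$.

Both constructions use orbits of torus actions. For $\zeta,z\in\C$ write $\zeta\cdot z=\re(\bar\zeta z)$. The dual of a lattice $\Gamma\subset\C$ is $\Gamma^*=\{\zeta:\zeta\cdot\Gamma\subset2\pi\Z\}$. Each $\eta\in\frac12\Gamma^*$ defines a spin structure on $\C/\Gamma$. Its spinors have coefficients which are multiplied by $\chi(\gamma)=e^{i\eta\cdot\gamma}=\pm1$ under translation by $\gamma\in\Gamma$.

Let $\rho$ be an isometric action of $\C/\Gamma$ on a Riemannian manifold. For a point $p$, the orbit map $\phi_p(z)=\rho(z)p$ has constant energy density $e(p)$. For a complex tangent vector $v$ at $p$ we have
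$$\n_\zb(\rho_*v)=\tfrac i2\,\rho_*(\mathcal A_pv),$$
where $\mathcal A_p$ is an endomorphism which is skew for $(\cdot,\cdot)$. The next lemma is an instance of the principle of symmetric criticality.

\begin{lem}\label{lem:orbit}
Suppose that near $p_0$ there are a smooth complex function $\lambda$ and smooth complex vector fields $a_0,b_0$ with
$$\mathcal Ab_0=\lambda b_0,\qquad \mathcal Aa_0=-\lambda a_0,\qquad (a_0,b_0)=1 .$$
If $\lambda(p_0)=\eta$, and $p_0$ is a critical point of $e+\re(c\lambda)$ for some $c\in\C$, then $\phi_{p_0}$ is the map part of a Dirac-harmonic map for the spin structure $\chi$.
\end{lem}

\begin{proof}
For $p$ near $p_0$ define $\psi_p$ by
$$a=\frac c{2i}\,e^{i\eta\cdot z}\rho_*a_0(p),\qquad b=e^{-i\eta\cdot z}\rho_*b_0(p).$$
Then $\n_\zb b=\frac i2(\lambda-\eta)b$ and $\n_\zb a=-\frac i2(\lambda-\eta)a$. So the Dirac equation holds at $p_0$. By (\ref{action}),
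$$L(\phi_p,\psi_p)=\operatorname{Area}(\C/\Gamma)\,\big[e(p)+\re\big(c(\lambda(p)-\eta)\big)\big].$$
Differentiating at $p_0$ shows that $\tau(\phi)-2\re(R(a,b)\phi_\zb)$ is $L^2$-orthogonal to $\rho_*v$ for every real tangent vector $v$ at $p_0$. This field is equivariant, so it has the form $\rho_*v$ itself and must vanish.
\end{proof}

The eigenvalues will be computed from Cramer's rule in the following form. Let $Z$ be a matrix, let $p$ be a vector with $\la p,p\ra=1$ for a nondegenerate Hermitian form, and let $\Pi$ be the orthogonal projection to $p^\perp$. Then
\begin{equation}\label{cramer}
\det\big(\Pi Z|_{p^\perp}-\mu\big)=\det(Z-\mu)\,\la(Z-\mu)^{-1}p,p\ra .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:sphere}]
It suffices to consider $\Sp^5\subset\C^3$. Let $\Gamma^*=2\Z+2\tau\Z$ and $\eta=1$. Let $\rho(z)=\operatorname{diag}(e^{i\zeta_j\cdot z})$ with
$$\zeta_1=2,\qquad \zeta_2=2\tau,\qquad \zeta_3=2k(1+\tau).$$
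Put $s_j=|p_j|^2$, so that $e=\sum s_j|\zeta_j|^2$. The operator $\mathcal A_p$ is the compression to $p^\perp\subset\R^6\otimes\C$ of the matrix with eigenvalues $\pm\zeta_j$. By (\ref{cramer}), a simple nonzero root $\lambda$ of
\begin{equation}\label{sph}
\sum_{j=1}^3\frac{s_j}{\zeta_j^2-\lambda^2}=0
\end{equation}
is a simple eigenvalue. By skewness so is $-\lambda$, and the two eigenvectors pair nontrivially.

Fix $u>0$ and take $s_1=\frac38$, $s_3=u/(8k^2)$, $s_2=\frac58-s_3$. For $\lambda=1$, equation (\ref{sph}) becomes
$$\frac18+\frac{s_2}{4\tau^2-1}+\frac{s_3}{4k^2(1+\tau)^2-1}=0 .$$
In the limit $k\to\infty$ this has the simple solution $\tau=i$. Hence it has solutions $\tau_k\to i$. For large $k$ the root $\lambda=1$ is simple, because $\sum s_j(\zeta_j^2-1)^{-2}\to\frac1{24}+\frac1{40}$.

Now keep $\tau=\tau_k$ fixed and regard $\lambda$ as a function on the simplex $\sum s_j=1$. Its differential is a nonzero multiple of $\sum u_j\,ds_j$, where $u_j=(\zeta_j^2-1)^{-1}$. We have $\sum s_ju_j=0$ and $u_1=\frac13$, while $u_3$ is not real for large $k$. So the points $u_1,u_2,u_3$ are not collinear, and $d\lambda$ is an isomorphism from the tangent plane of the simplex onto $\C$. Hence $de=-\re(c\,d\lambda)$ for some $c$. Lemma \ref{lem:orbit} shows that
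$$\phi_k=\big(\sqrt{s_1}\,e^{i\zeta_1\cdot z},\sqrt{s_2}\,e^{i\zeta_2\cdot z},\sqrt{s_3}\,e^{i\zeta_3\cdot z}\big)$$
is the map part of a Dirac-harmonic map. Its constant energy density tends to $4+u$. After identifying the tori linearly, $\phi_k$ converges uniformly to $\phi=(\sqrt{3/8}\,e^{2ix},\sqrt{5/8}\,e^{2iy},0)$ on $\C/\pi\Z[i]$. This map is harmonic and has energy density $4$. It remains to take $u=\delta/\pi^2$.
\end{proof}

For Theorem \ref{thm:CP} it suffices to construct maps into $\CP^3$ and $\CH^3$, which we normalize to have holomorphic sectional curvature $\pm4$. Set $\varsigma=1$ in the first case and $\varsigma=-1$ in the second. Points are represented by $p\in\C^4$ with
$$\la p,p\ra=|p_0|^2+\varsigma(|p_1|^2+|p_2|^2+|p_3|^2)=1 .$$
Define the weights $s_0=|p_0|^2$ and $s_j=\varsigma|p_j|^2$ for $j\ge1$. They have sum $1$.

Let $\rho(z)=\operatorname{diag}(e^{i\zeta_j\cdot z})$. This is an action of $\C/\Gamma$ whenever the differences of the $\zeta_j$ lie in $\Gamma^*$. Put $Z=\operatorname{diag}(\zeta_j)$ and $m=\sum s_j\zeta_j$. On $T^{1,0}=\operatorname{Hom}(\C p,p^\perp)\cong p^\perp$ we have $\mathcal A_p=\Pi Z-m$, and on $T^{0,1}$ the operator $\mathcal A_p$ is minus the transpose of this. By (\ref{cramer}), Lemma \ref{lem:orbit} can be used with
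\begin{equation}\label{cp}
e=\varsigma\Big(\sum s_j|\zeta_j|^2-|m|^2\Big),\qquad \lambda=\mu-m,\qquad \sum\frac{s_j}{\zeta_j-\mu}=0,
\end{equation}
provided that the root $\mu$ is simple.

We first take $s_3=0$ and find a point at which $\lambda$, as a function of the weights, has a curved fold. A small and rapidly oscillating fourth component will then be added in a direction almost tangent to the fold.

\begin{lem}\label{lem:fold}
There are a lattice $\Gamma$, an element $\eta\in\frac12\Gamma^*\setminus\Gamma^*$, frequencies $\zeta_0,\zeta_1,\zeta_2$ with differences in $\Gamma^*$, and nonzero weights $s_0,s_1,s_2$ of the required signs with the following property. Near these weights, in suitable coordinates $\xi=(\xi_1,\xi_2)$ on the plane $s_0+s_1+s_2=1$, a simple root of (\ref{cp}) satisfies
\begin{equation}\label{fold}
\frac{\lambda(\xi)-\eta}{v}=\xi_1+O(|\xi|^2)+i\big(A\xi_1^2+B\xi_2^2+O(|\xi|^3)\big).
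\end{equation}
Here $A$, $B$ and the error terms are real, $AB\ne0$, $|v|=1$, and $\R v\cap\Gamma^*=\{0\}$.
\end{lem}

\begin{proof}
Take $\zeta_0=q$, $\zeta_1=i$, $\zeta_2=-i$, and write $s_0=s$, $s_1-s_2=d$. Then $m=sq+id$. Clearing denominators in (\ref{cp}) gives
\begin{equation}\label{quad}
(\lambda+2m)(\lambda+m-q)+s(1+q^2)=0 .
\end{equation}
Let $q_0=\sqrt{7/2}$. At $q=q_0$ and $d=0$, equation (\ref{quad}) has the simple root $\lambda=\alpha q_0$, where $s$ and $\alpha$ are given in the table below. The corresponding $\mu=\lambda+m$ differs from all the $\zeta_j$. Implicit differentiation of (\ref{quad}) at this point gives $\lambda_s=0$, $\re\lambda_{sd}=0$, and the remaining entries:
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccccc}
&s&\alpha&\lambda_d&\lambda_q&\lambda_{ss}&\lambda_{dd}&\lambda_{dq}\\ \hline
\CP^3&\frac27&-\frac17&-3i&-\frac{11}{21}&\frac83q_0^3&-\frac83q_0&\frac{16}{21}iq_0\\
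\CH^3&\frac{20}7&-\frac{25}7&3i&\frac5{21}&-\frac83q_0^3&\frac{80}3q_0&-\frac{160}7iq_0
\end{array}$$
The weights $s_1=s_2=(1-s)/2$ have the sign of $\varsigma$, as required. Note that $\lambda$ is holomorphic in $q$.

We now move $q$ off the real axis to make the direction of the fold irrational. Consider the four real equations
\begin{equation}\label{wall}
\lambda=\alpha q,\qquad \re(e^{i\beta}\lambda_d)=0,\qquad \re(e^{i\beta}\lambda_s)=0
\end{equation}
for the unknowns $(s,d,\beta,\re q)$, with $\im q$ as a parameter. They hold at the above point with $\beta=0$. Their linearization there is
$$\lambda_d\dot d+(\lambda_q-\alpha)\dot q=0,\qquad
i\lambda_d\dot\beta+\lambda_{dd}\dot d+\re(\lambda_{dq}\dot q)=0,\qquad
\lambda_{ss}\dot s+\re(\lambda_{sq}\dot q)=0 .$$
Since $\lambda_q-\alpha$ is real and nonzero, this system has a unique solution for given $\im\dot q$. The implicit function theorem therefore solves (\ref{wall}) for small $\im q$. For $\im\dot q=1$ we find $\re\dot q=0$ and
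$$(\dot d,\dot\beta)=\Big(-\frac8{63},\frac{80\,q_0}{567}\Big)\ \text{ for }\CP^3,\qquad
(\dot d,\dot\beta)=\Big(-\frac{80}{63},-\frac{2080\,q_0}{567}\Big)\ \text{ for }\CH^3 .$$
In particular $\dot\beta\ne0$. Set
$$\Gamma^*=\tfrac17\big(2i\,\Z+(q-i)\Z\big),\qquad \eta=\alpha q,\qquad v=ie^{-i\beta}.$$
The lattice $\Gamma^*$ contains the differences of the $\zeta_j$. It contains $2\eta$ but not $\eta$, since $7\alpha$ is an odd integer.

In the real basis $(q,i)$ of $\C$, the first coordinate of $v$ is $\sin\beta/\re q$ and the second is close to $1$. Since $\dot\beta\neq0$, their ratio is not constant along the solution curve. We fix a small value of $\im q$ for which it is irrational. Then $\R v\cap\Gamma^*=\{0\}$.

By (\ref{wall}), the differential of $\lambda$ in the variables $(s,d)$ has image $\R v$. At $q=q_0$ the Hessian of $\im(\lambda/v)=-\re(e^{i\beta}\lambda)$ is $-\operatorname{diag}(\lambda_{ss},\lambda_{dd})$, and the kernel of $d\lambda$ is the $s$-axis. So the Hessian is nondegenerate and does not vanish on this kernel. Both properties persist for small $\im q$. Completing the square gives (\ref{fold}).
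\end{proof}

\begin{lem}\label{lem:wave}
Take the spin torus of Lemma \ref{lem:fold}. Let $\phi$ be the orbit map with the weights $\xi=0$, $s_3=0$, and let $e_0$ be its energy density. For every $u_0>0$ there are Dirac-harmonic maps on this torus whose map parts converge uniformly to $\phi$ and have constant energy densities tending to $e_0+u_0$.
\end{lem}

\begin{proof}
Denote by $m(\xi)$, $\mu(\xi)$, $\lambda(\xi)$ and $e(\xi)$ the quantities belonging to $s_3=0$. For small $\ve>0$ and real $\kappa$ put
\begin{equation}\label{zeta3}
\zeta_3=m(0)+\varsigma v\Big(\frac1\ve+i\kappa\Big).
\end{equation}
We parametrize the four weights by $(x,u)\in\R^2\times(0,\infty)$ as
$$s_3=\varsigma\ve^2u,\qquad s_j=(1-s_3)\,s_j(\ve x)\quad(j=0,1,2).$$
The new term $s_3/(\zeta_3-\mu)$ in (\ref{cp}) is $O(\ve^3)$. So the root stays simple, and
\begin{align*}
\mu&=\mu(\ve x)+O(\ve^3),\\
m&=m(\ve x)+s_3\big(\zeta_3-m(\ve x)\big)=m(\ve x)+v(\ve u+i\ve^2\kappa u)+O(\ve^3),\\
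e&=(1-s_3)\big(e(\ve x)+\ve^2u\,|\zeta_3-m(\ve x)|^2\big)=e_0+u+O(\ve).
\end{align*}
Define real functions $F_1,F_2$ by $(\lambda-\eta)/v=\ve F_1+i\ve^2F_2$. By (\ref{fold}),
$$F_1=x_1-u+O(\ve),\qquad F_2=Ax_1^2+Bx_2^2-\kappa u+O(\ve).$$
The functions $e,F_1,F_2$ are real analytic in $(x,u,\ve,\kappa)$, also at $\ve=0$. Consider the Lagrange system
\begin{equation}\label{lagr}
F_1=F_2=0,\qquad d_{(x,u)}(e+c_1F_1+c_2F_2)=0 .
\end{equation}
For $\ve=0$ and $\kappa=\kappa_0:=Au_0$ it has the solution
$$x_1=u=u_0,\qquad x_2=0,\qquad c_1=2,\qquad c_2=-1/\kappa_0 .$$
At this solution $dF_1=(1,0,-1)$ and $dF_2=(2\kappa_0,0,-\kappa_0)$ are independent. On their common kernel, the $x_2$-axis, the Hessian of $e+c_1F_1+c_2F_2$ equals $2c_2B\ne0$. Thus the solution is nondegenerate, and (\ref{lagr}) has a nearby solution for all $(\ve,\kappa)$ near $(0,\kappa_0)$.

Since $\R v\cap\Gamma^*=\{0\}$, every half-line in the direction $\pm v$ is dense in $\C/\Gamma^*$. Hence there are $\ve_k\searrow0$ and $\kappa_k\to\kappa_0$ for which the frequency (\ref{zeta3}) lies in $\zeta_0+\Gamma^*$. For these parameters $\rho$ is an action of the fixed torus $\C/\Gamma$, and (\ref{lagr}) is the hypothesis of Lemma \ref{lem:orbit}. We take the point $p$ with coordinates $p_j=\sqrt{|s_j|}$. Then $\xi=\ve_kx\to0$ and $s_3\to0$, so the orbit maps converge uniformly to $\phi$. Their energy densities tend to $e_0+u_0$.
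\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CP}]
Lemma \ref{lem:wave} proves the assertion for one torus $T=\C/\Gamma$, with a nontrivial character $\chi$. We pull these solutions back by branched coverings.

Let $\pi:M\to T$ be holomorphic and nonconstant. Suppose that $d\pi$ is the square of a holomorphic section $\vartheta$ of a square root $S'$ of $K$. If $(\phi,a,b)$ solves (\ref{EL}) on $T$, then
$$\big(\phi\circ\pi,\ \vartheta\cdot a\circ\pi,\ \vartheta\cdot b\circ\pi\big)$$
solves (\ref{EL}) on $M$ for the spin structure $S'\otimes\pi^*\chi$. The action is multiplied by $\deg\pi$, and gradient bounds and uniform convergence are preserved. So it remains to find such a covering, inducing the given spin structure $S$, for a dense set of conformal structures.

Start with any conformal structure. Choose an odd spin structure $S'$. It has a nonzero holomorphic section $\vartheta_0$ \cite{At}, and it differs from $S$ by a class $\epsilon\in H^1(M,\Z/2)$. We use the following fact \cite{Ve}: on the space of marked Riemann surfaces with a holomorphic one-form having zeros of prescribed orders, the relative periods are local coordinates. Consequently every class in $H^1(M,\C)$ near $[\vartheta_0^2]$ is represented by a holomorphic one-form on a nearby Riemann surface, with zeros of the same even orders. By continuity this form is again the square of a section of $S'$.

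Choose a basis $\gamma_1,\gamma_2$ of $\Gamma$ with $\chi(\gamma_1)=-1$ and $\chi(\gamma_2)=1$. The classes
$$\frac1j(n_1\gamma_1+n_2\gamma_2),\qquad j\in\mathbb N,\quad n_1,n_2\in H^1(M,\Z),\quad n_1\equiv\epsilon\pmod2,$$
are dense in $H^1(M,\C)$. Take one of them near $[\vartheta_0^2]$ and integrate $j$ times the corresponding holomorphic one-form. This defines $\pi:M\to T$ with $\pi^*\chi=(-1)^{n_1}$. Hence $S'\otimes\pi^*\chi=S$. Taking $u_0=\delta/(\deg\pi\cdot\operatorname{Area}T)$ in Lemma \ref{lem:wave} completes the proof.
\end{proof}

\begin{rem}
Some cases are not decided by these results. We do not know whether energy can be lost at bounded action when $M=\Sp^2$, or when $N=\Sp^n$ and the conformal structure is fixed. For targets with nondegenerate curvature which are not locally symmetric, Theorem \ref{thm:conv} excludes any loss away from finitely many points, but the analysis of the necks remains open. Finally, the limits in Theorem \ref{thm:EI} solve the reduced system (\ref{reduced}); we do not claim that their one-forms always factor as $(a\wedge b)_\hol$ with harmonic spinors $a,b$.
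\end{rem}

\end{document}
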